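\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\begin{document}
\title{Permutation codes beyond the Vandermonde bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For fixed $d\ge4$, the largest known permutation codes of length $n$ and minimum Hamming distance $d$ have $(1-o(1))\,n!/n^{d-2}$ codewords. They are color classes of a coloring defined by a Vandermonde matrix. We show that this bound is not asymptotically sharp in the first open case: there are codes of distance four with $(3/2-o(1))\,n!/n^2$ codewords. The proof combines a coarser Vandermonde coloring with a nonlinear coloring built from the subgroup $PGL_2(5)$ of $S_6$. For sublinear distances growing faster than $\sqrt n\log n$, we improve both the Vandermonde bound and the Gilbert-Varshamov bound by a factor $2^{(1-o(1))d}$. Under Kendall's $\tau$-metric, we replace the constant $2t+1$ in the known lower bound for distance $2t+1$ by $t+1$.
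\end{abstract}

\section{Introduction}

A permutation code is a set of permutations in the symmetric group $S_n$ that are pairwise far apart in some metric. The Hamming metric is the one used for transmission over power lines \cite{CCD}. Kendall's $\tau$-metric is used for flash memories, where data is stored in the ranking of charge levels \cite{JSB}. In both settings the basic question is how large a code of given minimum distance $d$ can be.

Under Hamming metric the answer is known for $d\le3$. For fixed $d\ge4$, the Gilbert-Varshamov bound gives codes of size $\Omega(n!/n^{d-1})$, and Gao, Yang and Ge \cite{GYG} gained a factor $\log n$. Jin \cite{Jin} and Wang, Zhang, Yang and Ge \cite{WZYG} then reached $(1-o(1))\,n!/n^{d-2}$. The proof in \cite{WZYG} colors a permutation by its syndrome with respect to a Vandermonde matrix, so we call this the \emph{Vandermonde bound}. Micheli and Neri \cite{MN} extended the method to other linear codes. As far as we know, the leading constant $1$ has not been improved for any fixed $d\ge4$.

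Our main result raises this constant to $3/2$ for $d=4$. We group both positions and symbols into blocks of six and take the syndrome of the block indices only, which divides the number of colors by $36$. The errors that this syndrome misses are local changes on a $6$-regular bipartite multigraph. We detect all of them, for almost every permutation, with only $24$ further colors. Two shorter arguments improve the Vandermonde bound exponentially for large sublinear $d$, and improve the bound of \cite{WZYG} under Kendall's $\tau$-metric. We do not improve the Vandermonde bound for fixed $d\ge5$, and the order of magnitude of optimal codes under Hamming metric remains open for every fixed $d\ge4$.

Section \ref{prelim} collects notation, earlier bounds and the graph model. Section \ref{four} treats Hamming distance four and Section \ref{large} treats large Hamming distances. Section \ref{kendall} deals with Kendall's $\tau$-metric. Section \ref{concl} concludes the paper.

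\section{Preliminaries}\label{prelim}

We write $[n]=\{1,\dots,n\}$ and say that $\sigma\in S_n$ has the \emph{symbol} $\sigma(i)$ in \emph{position} $i$. Permutations are composed from right to left.

\subsection{Hamming metric}

Let $d_H(\sigma,\pi)=|\{i:\sigma(i)\ne\pi(i)\}|$, and let $A_H(n,d)$ be the maximum size of a subset of $S_n$ with pairwise Hamming distances at least $d$. A ball of radius $r$ has size $B_H(r)=\sum_{j\le r}\binom njD_j$, where $D_j$ counts the derangements in $S_j$. Recall that $j!/3\le D_j\le j!/2$ for $j\ge2$. The Gilbert-Varshamov bound is $A_H(n,d)\ge n!/B_H(d-1)$.

\begin{prop}[{\cite[Proposition 1.1]{CCD}}]\label{mono}
$A_H(n,d)\le nA_H(n-1,d)$. That is, $A_H(n,d)/n!$ is nonincreasing in $n$.
\end{prop}

The Vandermonde bound was proved for primes in \cite{Jin,WZYG} and for prime powers in \cite{MN}.

\begin{prop}\label{vand}
If $2<d<n$ and $q\ge n$ is a prime power, then $A_H(n,d)\ge n!/q^{d-2}$.
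\end{prop}

Micheli and Neri also show that $A_H(q+1,d)\ge(q+1)!/(2q^{d-2})$ for prime powers $q$ and $3<d<q$. Improvements of the Gilbert-Varshamov bound for $d$ proportional to $n$ appear in \cite{TVV,KLT}. Dukes and Sawchuck \cite{DS} study the case $d=4$. Their upper bounds have order $n!/n$, and their constructions improve the lower bounds for small $n$. For codes over a fixed alphabet, Yekhanin \cite{Yek} recently showed that one Vandermonde check can be saved at subpolynomial cost. That cost depends on the alphabet size, and the result does not cover permutations.

\subsection{Kendall's $\tau$-metric}

The distance $d_K(\sigma,\pi)$ is the least number of exchanges of neighboring entries that turn $\sigma$ into $\pi$. We define $A_K(n,d)$ in the same way as $A_H(n,d)$. The following bound refines one of Barg and Mazumdar \cite{BM}.

\begin{prop}[\cite{WZYG}]\label{oldkendall}
If $q=n-2$ is a prime power and $m=(q^{t+1}-1)/(q-1)$, then $A_K(n,2t+1)\ge n!/((2t+1)m)$.
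\end{prop}

Even distances reduce to odd ones.

\begin{lemma}[{\cite[Theorem 26]{JSB}}]\label{even}
$A_K(n,2t+2)\ge\frac12A_K(n,2t+1)$.
\end{lemma}

\subsection{Graph models}

Following \cite{WZYG}, let $G_H$ and $G_K$ be the graphs on $S_n$ that join two distinct permutations whose distance, in the respective metric, is less than $d$. Codes are the independent sets of these graphs. We write $\alpha(G)$ for the independence number of $G$. It will be enough to color a large part of the graph.

\begin{lemma}\label{color}
If the subgraph of $G$ induced by $U\subseteq V(G)$ has a proper coloring with $T$ colors, then $\alpha(G)\ge|U|/T$.
\end{lemma}

This follows by taking a largest color class. We also use Tur\'an's theorem in the following form (see \cite{AS}).

\begin{lemma}\label{turan}
If $G$ has average degree at most $\Delta$, then $\alpha(G)\ge|V(G)|/(\Delta+1)$.
\end{lemma}

\section{A lower bound for Hamming distance four}\label{four}

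\begin{theorem}\label{main}
Let $p\ge n/6$ be a prime. Then
\[
A_H(n,4)\ge\Bigl(1-O\Bigl(\frac1n\Bigr)\Bigr)\frac{n!}{24p^2},
\]
where the implied constant is absolute.
\end{theorem}

Since $p\ge\lceil n/6\rceil$, Proposition \ref{mono} allows us to replace $n$ by $6\lceil n/6\rceil$. So we assume that $n=6m$ with $m\le p$.

Put $b(i)=\lceil i/6\rceil$. For $j\in[m]$, the \emph{position block} $P_j$ consists of the positions $i$ with $b(i)=j$, and the \emph{symbol block} $Q_j$ consists of the symbols $i$ with $b(i)=j$. We regard these $2m$ blocks as distinct vertices. For $\sigma\in S_n$, let $\Gamma(\sigma)$ be the $6$-regular bipartite multigraph with $|\sigma(P_j)\cap Q_k|$ edges between $P_j$ and $Q_k$. For each table of multiplicities we fix one such multigraph $\Gamma$, and we write $E(v)$ for its set of edges at the vertex $v$.

A \emph{labeling} of $\Gamma$ is a family $\lambda$ of bijections $\lambda_v:v\to E(v)$, one for each block $v$. Every edge is then the label of exactly one position and one symbol. The labeling \emph{represents} the permutation that sends each position to the symbol with the same label. A permutation $\sigma$ is represented by a labeling of $\Gamma$ if and only if $\Gamma(\sigma)=\Gamma$, and this labeling is unique up to permuting parallel edges. To \emph{apply} a permutation $\tau$ of $E(v)$ at $v$ means to replace $\lambda_v$ by $\tau\lambda_v$.

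The first part of our coloring is the Vandermonde coloring of \cite{WZYG}, taken on block indices:
\[
c_1(\sigma)=\Bigl(\sum_{i=1}^n b(i)\,b(\sigma(i)),\ \sum_{i=1}^n b(i)^2\,b(\sigma(i))\Bigr)\in\Z_p^2 .
\]
The next lemma describes the errors that it misses.

\begin{lemma}\label{moves}
Suppose that $0<d_H(\sigma,\pi)\le3$ and $c_1(\sigma)=c_1(\pi)$. Let $\lambda$ represent $\sigma$. Then one of the following moves turns $\lambda$ into a labeling that represents $\pi$.
\begin{enumerate}
\item[\rm(I)] Apply a transposition or a $3$-cycle at one vertex.
\item[\rm(II)] For an edge $e$ with ends $P$ and $Q$, apply a transposition $(e\ e_1)$ at $P$ and a transposition $(e\ e_2)$ at $Q$, where neither $e_1$ nor $e_2$ is parallel to $e$.
\end{enumerate}
In particular, $\Gamma(\sigma)=\Gamma(\pi)$.
\end{lemma}

\begin{proof}
For $j\in[m]$ let $\delta_j=\sum_{i\in P_j}\bigl(b(\pi(i))-b(\sigma(i))\bigr)$. At most three of these numbers are nonzero. Their sum is zero because $\sigma$ and $\pi$ are permutations, and $\sum_j j\delta_j\equiv\sum_j j^2\delta_j\equiv0\pmod p$ by hypothesis. The indices $j$ are distinct modulo $p$, so the nonsingularity of Vandermonde matrices gives $\delta_j\equiv0\pmod p$ for all $j$. Let $S$ be the set of positions where $\sigma$ and $\pi$ differ. Since $m\le p$, we obtain:
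\begin{itemize}
\item[$(*)$] if $i$ is the only element of $S$ in its position block, then $\sigma(i)$ and $\pi(i)$ lie in the same symbol block.
\end{itemize}

If $S$ lies in one position block, or $\sigma(S)$ lies in one symbol block, then a move (I) at that block gives $\pi$. Assume that neither holds. The permutation $\pi$ arises from $\sigma$ by shifting the symbols on $S$ cyclically. So by $(*)$ the elements of $S$ cannot all lie in different blocks. Hence $S=\{i,j,k\}$, where $i,j$ lie in a block $P$ and $k\notin P$. Exchanging the names $i$ and $j$ if necessary, we have
\[
\pi(i)=\sigma(j),\qquad \pi(j)=\sigma(k),\qquad \pi(k)=\sigma(i).
\]
By $(*)$, the symbols $\sigma(i),\sigma(k)$ lie in a block $Q$, and by our assumption $\sigma(j)\notin Q$.

Let $e,e_1,e_2$ be the labels of the positions $i,j,k$. They are also the labels of the symbols $\sigma(i),\sigma(j),\sigma(k)$. The edge $e$ joins $P$ and $Q$, the edge $e_1$ meets $P$ but not $Q$, and $e_2$ meets $Q$ but not $P$. After the move (II), the positions $i,j,k$ have labels $e_1,e,e_2$, and so do the symbols $\sigma(j),\sigma(k),\sigma(i)$, in this order. Thus the new labeling represents $\pi$.
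\end{proof}

Parallel edges make the labeling ambiguous, so we need to know how they are placed. Call $\Gamma$ \emph{sparse} if every set of $j\le6$ vertices spans at most $j$ edges, counted with multiplicity.

\begin{lemma}\label{sparse}
The multigraph $\Gamma(\sigma)$ is sparse for all but a fraction $O(1/n)$ of the permutations $\sigma\in S_n$.
\end{lemma}

\begin{proof}
Choose $\sigma$ uniformly and fix a set of $j\le6$ blocks. There are at most $36^2$ pairs consisting of a position and a symbol from these blocks. If the set spans more than $j$ edges, then some $j+1$ of these pairs have the form $(i,\sigma(i))$. For $j+1$ given pairs this has probability at most $(n-j-1)!/n!=O(n^{-j-1})$. There are at most $n^j$ sets of $j$ blocks, so the union bound proves the lemma.
\end{proof}

We now construct the second part of the coloring. It is a sum of local colors, as in Sabidussi's coloring of a Cartesian product of graphs \cite{Sab}.

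\begin{lemma}\label{second}
Let $\Gamma$ be sparse. There is a map $c_2$ from the labelings of $\Gamma$ to $\Z_6\times\Z_2^2$ that depends only on the represented permutation and changes under every move {\rm(I)} or {\rm(II)}.
\end{lemma}

\begin{proof}
Call a vertex \emph{special} if it is an end of a multiple edge, and \emph{ordinary} otherwise. Sparseness has three consequences.
\begin{itemize}
\item Every multiple edge is a double edge.
\item Two double edges neither share a vertex nor are joined by an edge. Otherwise three vertices would span at least four edges, or four vertices at least five.
\item Two ordinary vertices that both have a special neighbor are nonadjacent. Otherwise, together with the one or two double edges involved, they would give four vertices spanning at least five edges or six vertices spanning at least seven.
\end{itemize}
For an ordinary vertex $v$ define $\beta_v\in\Z_2^2$ as follows. If $v$ has a special neighbor, let $\beta_v=(0,0)$. Otherwise let $\beta_v=(1,0)$ for a position block and $\beta_v=(0,1)$ for a symbol block. Adjacent ordinary vertices receive different values.

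\medskip\noindent\emph{The state of a vertex.}
The group $K=PGL_2(5)$ acts sharply $3$-transitively on six points, so we may view it as a subgroup of $S_6$ of order $120$. (It is the classical code of length six and distance four \cite{FD}.) A nonidentity element of $K$ fixes at most two points. Hence no conjugate of $K$ contains a transposition or a $3$-cycle. Let $X$ be the set of the six left cosets of $K$. It follows that
\begin{equation}\label{free}
\tau x\ne x\quad\text{for all $x\in X$ and every transposition or $3$-cycle $\tau\in S_6$.}
\end{equation}

At each vertex $v$, number the elements of $v$ and the edges in $E(v)$ from $1$ to $6$. At a special vertex, give the numbers $1$ and $2$ to the parallel edges. Then $\lambda_v$, and every permutation applied at $v$, is an element of $S_6$. Let $x_v=\lambda_vK\in X$, and let $s_v\in\Z_2$ be the parity of $\lambda_v$. Applying $\tau$ at $v$ replaces $x_v$ by $\tau x_v$ and adds the parity of $\tau$ to $s_v$.

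\medskip\noindent\emph{The local colors.}
Fix a bijection $\nu:X\to\Z_6$. An ordinary vertex $v$ gets the color
\[
h_v=(\nu(x_v),\ s_v\beta_v)\in\Z_6\times\Z_2^2 .
\]

The two ends of a double edge are colored together. Let $\iota=(1\ 2)$. By \eqref{free}, $\iota$ splits $X$ into three pairs. So we can name the elements of $X$ by the pairs $(a,k)\in\Z_2\times\{0,1,2\}$ in such a way that $\iota$ acts by
\[
(0,0)\leftrightarrow(0,1),\qquad(1,0)\leftrightarrow(1,1),\qquad(0,2)\leftrightarrow(1,2).
\]
For a special vertex $v$ put $u_v=\iota^{s_v}x_v$ and write $u_v=(a_v,k_v)$. A double edge $D$ between a position block $P$ and a symbol block $Q$ gets the color
\[
h_D=\bigl(W_{k_Pk_Q},\ (a_P+\varepsilon,\ a_Q+\varepsilon)\bigr)\in\Z_6\times\Z_2^2,
\]
where
\[
\varepsilon=s_P+s_Q,\qquad
W=\begin{pmatrix}0&1&2\\1&2&0\\3&4&5\end{pmatrix},
\]
and the rows and columns of $W$ are indexed by $0,1,2$. Finally let
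\[
c_2=\sum_{v\text{ ordinary}}h_v+\sum_{D\text{ double edge}}h_D .
\]

Exchanging the two edges of $D$ amounts to applying $\iota$ at both $P$ and $Q$. This leaves $u_P$, $u_Q$ and $\varepsilon$ unchanged. Therefore $c_2$ depends only on the represented permutation.

We record one property of $h_D$. A transposition at $P$ changes $\varepsilon$ and not $a_Q$, and a transposition at $Q$ changes $\varepsilon$ and not $a_P$. Thus:
\begin{itemize}
\item[$(**)$] applying a transposition at exactly one end of $D$ changes the $\Z_2^2$-component of $h_D$.
\end{itemize}

\noindent\emph{Moves of type {\rm(I)}.}
Such a move affects one summand of $c_2$. At an ordinary vertex it changes $\nu(x_v)$, by \eqref{free}. A transposition at a special vertex changes $h_D$, by $(**)$. A $3$-cycle at a special vertex $v$ changes $u_v$, by \eqref{free}, and leaves $\varepsilon$ and the state of the other end unchanged. If $a_v$ changes, so does $h_D$. Otherwise $k_v$ changes, and $h_D$ changes because no row or column of $W$ has a repeated entry.

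\medskip\noindent\emph{Moves of type {\rm(II)}.}
Let $e$ have ends $P$ and $Q$. If both are ordinary, the $\Z_2^2$-component of $c_2$ changes by $\beta_P+\beta_Q\ne0$. If exactly one is special, then the ordinary end $v$ has $\beta_v=0$, and the $\Z_2^2$-component changes by $(**)$.

If both ends are special, then $e$ belongs to a double edge $D$, since distinct double edges are not joined by an edge. Only $h_D$ is affected, and $\varepsilon$ is unchanged. The transposition $\tau=(e\ e_1)$ moves exactly one of the two parallel edges, so $\iota\tau$ is a $3$-cycle. The move replaces $u_P=\iota^{s_P}x_P$ by $u'_P=\iota^{s_P+1}\tau x_P$. Applying \eqref{free} to $\iota\tau$ and to $\tau$ gives
\[
u'_P\ne u_P\qquad\text{and}\qquad u'_P\ne\iota u_P .
\]
If $a_P$ changes, so does $h_D$. Otherwise these two inequalities show that exactly one of $u_P,u_P'$ has second coordinate $2$. The entries of the last row of $W$ occur in no other row, so $h_D$ changes in this case too.
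\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $U$ be the set of permutations whose multigraph is sparse. For each sparse multigraph fix a map $c_2$ as in Lemma \ref{second}, and give $\sigma\in U$ the color
\[
(c_1(\sigma),c_2(\sigma))\in\Z_p^2\times\Z_6\times\Z_2^2 .
\]
Suppose that $\sigma,\pi\in U$ are adjacent in $G_H$ and $c_1(\sigma)=c_1(\pi)$. By Lemma \ref{moves} they have the same multigraph and are related by a move (I) or (II). By Lemma \ref{second}, $c_2(\sigma)\ne c_2(\pi)$. So the coloring is proper, and it uses at most $24p^2$ colors. The theorem follows from Lemmas \ref{color} and \ref{sparse}.
\end{proof}

By the prime number theorem we may take $p=(1+o(1))n/6$. This gives a gain of $3/2$ over Proposition \ref{vand}.

\begin{corollary}\label{threehalves}
As $n\to\infty$,
\[
A_H(n,4)\ge\Bigl(\frac32-o(1)\Bigr)\frac{n!}{n^2}.
\]
\end{corollary}

We remark that the double edges cost a factor of two in this construction. If $\Gamma$ is simple, one can take $\beta_v\in\Z_2$ equal to $1$ on position blocks and $0$ on symbol blocks, and then $12$ colors suffice in Lemma \ref{second}. However, the expected number of double edges tends to $25/2$, so they have to be accommodated.

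\section{A lower bound for large Hamming distances}\label{large}

Micheli and Neri \cite{MN} use fields with fewer than $n$ elements by identifying some symbols. They identify the same symbols in every position, and then need a second code to separate the permutations that have become equal. We choose the identification independently in each position, which makes this separation almost free. The Vandermonde matrix is replaced by the parity-check matrix of a standard algebraic geometry code.

\begin{lemma}\label{ag}
Let $\ell$ be an odd prime and $1\le k\le n\le2\ell^2-\ell$. There is a matrix over $\F_{\ell^2}$ with $k+(\ell-1)/2$ rows and $n$ columns in which any $k$ columns are linearly independent.
\end{lemma}

\begin{proof}
The polynomial $x^\ell+x$ is squarefree and has odd degree $\ell$. So the curve $y^2=x^\ell+x$ over $\F_{\ell^2}$ has genus $g=(\ell-1)/2$ and a single, rational point $P_\infty$ at infinity. The map $x\mapsto x^\ell+x$ is the trace from $\F_{\ell^2}$ onto $\F_\ell$. It has $\ell$ zeros, and each of its nonzero values has two square roots in $\F_{\ell^2}$. Hence the curve has $2\ell^2-\ell$ affine rational points. Choose $n$ of them.

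By the Riemann-Roch theorem, $\dim L(E)=\deg E+1-g$ for every divisor $E$ of degree at least $2g-1$ (see \cite{Sti}). Thus $L((k+2g-1)P_\infty)$ has dimension $k+g$, and its subspace vanishing at any $k$ chosen points has dimension $g$. Evaluation at these $k$ points is therefore surjective. The values of a basis at the $n$ points form the required matrix.
\end{proof}

\begin{theorem}\label{largethm}
Let $3\le d\le n$, and let $\ell$ be an odd prime with $2\ell^2-\ell\ge n$. Then
\[
A_H(n,d)\ge\frac{n!}{(d-1)\,\ell^{\,2d+\ell-3}} .
\]
\end{theorem}

\begin{proof}
Since $n\le2\ell^2$, there is a map $\phi:[n]\to\F_{\ell^2}$ that takes each value at most twice. Choose $\rho_1,\dots,\rho_n\in S_n$ independently and uniformly, and associate with $\sigma\in S_n$ the column vector
\[
w(\sigma)=\bigl(\phi(\rho_i(\sigma(i)))\bigr)_{i\in[n]} .
\]
If $\sigma(i)\ne\pi(i)$, then $w(\sigma)$ and $w(\pi)$ agree in coordinate $i$ with probability at most $1/(n-1)$. These events are independent for different $i$.

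Let $G'$ be the spanning subgraph of $G_H$ formed by the edges $\{\sigma,\pi\}$ with $w(\sigma)=w(\pi)$. For $j\ge2$ we have $\binom njD_j\le\frac12n(n-1)^{j-1}\le(n-1)^j$. So every vertex of $G'$ has expected degree at most
\[
\sum_{j=2}^{d-1}\binom nj\frac{D_j}{(n-1)^j}\le d-2 .
\]
Fix $\rho_1,\dots,\rho_n$ for which $G'$ has average degree at most $d-2$. By Lemma \ref{turan}, $G'$ has an independent set $U$ with $|U|\ge n!/(d-1)$.

Let $M$ be the matrix of Lemma \ref{ag} for $k=d-1$, and color $\sigma\in U$ by $Mw(\sigma)$. If $\sigma,\pi\in U$ are adjacent in $G_H$, then $w(\sigma)-w(\pi)$ is nonzero and has at most $d-1$ nonzero coordinates. Hence their colors differ. There are at most $(\ell^2)^{d-1+(\ell-1)/2}=\ell^{\,2d+\ell-3}$ colors, and Lemma \ref{color} completes the proof.
\end{proof}

\begin{corollary}\label{largecor}
If $d=o(n)$ and $d/(\sqrt n\log n)\to\infty$, then
\[
A_H(n,d)\ge2^{(1-o(1))d}\max\Bigl\{\frac{n!}{n^{d-2}},\ \frac{n!}{B_H(d-1)}\Bigr\}.
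\]
\end{corollary}

\begin{proof}
By the prime number theorem, the least admissible $\ell$ satisfies $\ell^2=(1/2+o(1))n$. Then $(d-1)\ell^{\ell-3}=2^{O(\sqrt n\log n)}=2^{o(d)}$, so Theorem \ref{largethm} gives $A_H(n,d)\ge2^{(1-o(1))d}\,n!/n^d$. On the other hand, $n^{d-2}=2^{-o(d)}n^d$ and $B_H(d-1)\ge(n-d)^{d-1}/3=2^{-o(d)}n^d$.
\end{proof}

\section{A lower bound under Kendall's $\tau$-metric}\label{kendall}

For $\pi\in S_n$ and $2\le i\le n$, let $x_\pi(i)$ be the number of symbols smaller than $i$ that appear to the right of $i$. The vector $x_\pi$ determines $\pi$, and its entries add up to the number $I(\pi)$ of inversions. Exchanging two neighboring entries of $\pi$ changes one entry of $x_\pi$ by $1$, so $\|x_\sigma-x_\pi\|_1\le d_K(\sigma,\pi)$ (see \cite{BM}). We follow the coloring of \cite{WZYG}, but first append a parity bit to $x_\pi$.

\begin{lemma}[Bose and Chowla \cite{BC}]\label{bc}
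Let $q$ be a prime power and $m=(q^{t+1}-1)/(q-1)$. There are $g_1,\dots,g_{q+1}\in\Z_m$ for which distinct multisets of $t$ indices give distinct sums $g_{i_1}+\dots+g_{i_t}$.
\end{lemma}

\begin{theorem}\label{kthm}
Let $t\ge1$, let $q\ge n-1$ be a prime power and let $m=(q^{t+1}-1)/(q-1)$. Then
\[
A_K(n,2t+1)\ge\frac{n!}{(t+1)m}
\qquad\text{and}\qquad
A_K(n,2t+2)\ge\frac{n!}{(2t+2)m}.
\]
\end{theorem}

\begin{proof}
Extend $x_\pi$ to $z_\pi\in\Z^n$ by a first entry $z_\pi(1)\in\{0,1\}$ congruent to $I(\pi)$ modulo $2$. The entries of $z_\pi$ add up to $2\lceil I(\pi)/2\rceil$. Color $\pi$ by
\[
\Bigl(\lceil I(\pi)/2\rceil,\ \sum_{i=1}^n z_\pi(i)\,g_i\Bigr)\in\Z_{t+1}\times\Z_m .
\]
Let $0<d_K(\sigma,\pi)\le2t$ and put $z=z_\sigma-z_\pi\ne0$. The norm $\|z\|_1$ is even and at most $2t+1$, so it is at most $2t$.

Suppose that the first components of the two colors agree. Then $\sum_iz(i)$ is divisible by $2t+2$, and hence is zero. So the positive and negative parts of $z$ describe two different multisets of indices of the same size $s\le t$. Add $t-s$ copies of the index $1$ to each. Lemma \ref{bc} now shows that $\sum_iz(i)g_i\ne0$ in $\Z_m$. Thus the coloring of $G_K$ is proper for $d=2t+1$. The first bound follows from Lemma \ref{color}, and the second from Lemma \ref{even}.
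\end{proof}

For fixed $t$ this gives $A_K(n,2t+1)\ge(1-o(1))\,n!/((t+1)n^t)$, which improves Proposition \ref{oldkendall} asymptotically by the factor $(2t+1)/(t+1)$. For $t=1$ the same asymptotic size is attained in \cite{JSB}. For $t=2$ it follows, for infinitely many $n$, from the packings of Lee spheres of Xiao and Zhou \cite{XZ}. For $t\ge3$ it appears to be new.

\section{Conclusions}\label{concl}

We have shown that the Vandermonde coloring does not give asymptotically optimal codes of Hamming distance four, and that it can be beaten by an exponential factor for sublinear distances well above $\sqrt n\log n$. We also improved the constant under Kendall's $\tau$-metric.

The main open problem is the order of $A_H(n,d)$ for fixed $d\ge4$. Already for $d=4$ it lies somewhere between $n!/n^2$ and $n!/n$, and we do not know whether $n^2A_H(n,4)/n!$ is bounded. Our argument does not extend directly to $d\ge5$. There one must also detect two transpositions in distant blocks, and a bounded number of additional colors cannot do this.

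\end{document}
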